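\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title[A short proof of scarring on invariant manifolds]
{A short proof of Kelmer's theorem on scarring on invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer showed that certain nonlinear Anosov maps of the torus have
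quantum eigenstates which concentrate, and become equidistributed, on
invariant co-isotropic submanifolds. We give a short proof of this
result. The projection onto the relevant states is obtained by
quantizing the Fourier series of the volume measure of the
submanifold. A single trace computation then gives both the number of
these states and the bound needed for their equidistribution.
\end{abstract}

\maketitle

\section{Introduction}
Which invariant measures of a chaotic system can be seen as
semiclassical limits of its eigenstates? By the Quantum Ergodicity
Theorem, ergodicity forces all but a vanishing proportion of the
eigenstates to approach the volume measure \cite{BD,S,Z}. The question
is therefore about the exceptions.

In negative curvature, Rudnick and Sarnak \cite{RS} conjectured that
there are none. For hyperbolic linear maps of $\bbT^2$ there are none
among the Hecke eigenstates \cite{KR}, although other eigenstates may
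put part of their mass on a periodic orbit \cite{FND}. In higher
dimensions, Kelmer found eigenstates with all of their limiting mass
on a co-isotropic submanifold, first for linear maps \cite{K1} and
then for nonlinear perturbations \cite{K2}. This can happen even when
the spectrum is simple \cite{K3}. The purpose of this note is to give
a simpler proof of the two main theorems of \cite{K2}.

The setting is as follows. Let $A\in\Sp(2d,\bbZ)$ be quantizable (see
section \ref{sQD}), without eigenvalues on the unit circle. It acts on
points of $\bbT^{2d}=\bbR^{2d}/\bbZ^{2d}$ from the left and on
frequencies from the right. Let $V\subset\bbQ^{2d}$ be an isotropic
subspace of dimension $d_0$ with $VA=V$, and put
$\Lambda=V\cap\bbZ^{2d}$. Write $e(t)=e^{2\pi it}$ and
$e_n(x)=e(n\cdot x)$. Each fixed point $\xi$ of $A$ lies on the
submanifold
\[X_\xi=\{x\in\bbT^{2d} : e_m(x)=e_m(\xi)\text{ for all }m\in\Lambda\},\]
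whose normalized volume measure we denote by $\nu_\xi$. The perturbed
map is $\Phi=A\circ\phi_H$, where $\phi_H$ is the time one map of a
smooth Hamiltonian $H$ that Poisson commutes with $e_m$ for every
$m\in\Lambda$. As in \cite{K2}, we take $H$ such that $\Phi$ is
ergodic on $(X_\xi,\nu_\xi)$. This holds whenever $H$ is small enough
(section \ref{sERG}).

The quantum propagator $\calU_N(\Phi)$ and the observables $\Op_N(f)$
act on a space $\calH_N$ of dimension $N^d$, and $\calW_N(\psi)$
denotes the Wigner distribution of a state $\psi$. Put $R=\det(A-I)$
and
\[\calH_{N,\xi}=\{\psi\in\calH_N : \Op_N(e_m)\psi=e_m(\xi)\psi
\text{ for all }m\in\Lambda\}.\]
In both theorems, $N$ runs over the positive multiples of $R$.

\begin{thm}[Kelmer]\label{tSCAR}
The propagator $\calU_N(\Phi)$ maps $\calH_{N,\xi}$ onto itself, and
$\dim\calH_{N,\xi}=N^{d-d_0}$. Every measure that is a limit of
distributions $\calW_{N_j}(\psi_j)$, with $\psi_j\in\calH_{N_j,\xi}$
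and $N_j\to\infty$, has its support in $X_\xi$.
\end{thm}

\begin{thm}[Kelmer]\label{tERG}
For every $N$, let $\{\psi_i^{(N)}\}$ be any orthonormal eigenbasis
for the restriction of $\calU_N(\Phi)$ to $\calH_{N,\xi}$. One can
choose sets of indices $S_N$, with $|S_N|/N^{d-d_0}\to1$, so that
\[\calW_N(\psi^{(N)}_{i_N})\to\nu_\xi\qquad\text{whenever }i_N\in S_N.\]
\end{thm}

Our proof starts from the Fourier series of $\nu_\xi$, which is
$\sum_{m\in\Lambda}e_{-m}(\xi)e_m$. Quantizing it term by term, and
averaging over one period, gives the orthogonal projection onto
$\calH_{N,\xi}$. Traces involving this projection can be read off
directly. This replaces two separate arguments in \cite[\S4]{K2}: the
dimension count, which uses an inductive construction of dual lattice
bases, and the case analysis for the average of the matrix elements.
The support of a limit is found from one identity between its Fourier
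coefficients, so the special coset representatives and the error
estimate of \cite{K2} are not needed. Finally, we prove theorem
\ref{tERG} using a single step of the dynamics, without time averages,
an ergodic theorem or a diagonal argument.

The tools themselves are known. Averaging a commuting group of Weyl
operators and taking the trace is the usual way to find the dimension
of a stabilizer code \cite{Gh}. Bounding the quantum variance by a
Hilbert--Schmidt norm is standard \cite{K2,Z}. Combining this bound
with the vanishing of the variance on commutators is the method of
Anantharaman's short proof for regular graphs \cite[\S4]{A}. The
density of coboundaries is the observation behind Riesz's proof of the
mean ergodic theorem, and the weighted sum used to choose $S_N$ is
folklore. Apart from the existence of the quantized linear map, the
only result we quote is Anosov's theorem. As in \cite{K2}, it serves
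only to verify the ergodicity assumption for small $H$.

\section{Background: Quantum maps on the torus}
\subsection{Classical dynamics}
We write $x=(p,q)$ for points and $n=(n_1,n_2)$ for frequencies, and
set $\omega(k,n)=k_1\cdot n_2-k_2\cdot n_1$. The Poisson bracket
$\{f,g\}=\partial_pf\cdot\partial_qg-\partial_qf\cdot\partial_pg$
satisfies
\begin{equation}\label{ePOIS}
\{e_n,e_k\}=4\pi^2\omega(k,n)\,e_{n+k}.
\end{equation}
A real $H\in C^\infty(\bbT^{2d})$ generates a flow by
$\frac{d}{dt}(f\circ\phi_H^t)=\{f\circ\phi_H^t,H\}$, and
$\phi_H=\phi_H^1$. (The direction of time is chosen to agree with the
sign in the propagator below.)

\subsection{Quantum mechanics on the torus}
On $\calH_N=L^2((\bbZ/N\bbZ)^d)$ consider the unitary operators
\[T_n\psi(Q)=e\Big(\frac{n_1\cdot n_2}{2N}+\frac{n_2\cdot Q}{N}\Big)
\psi(Q+n_1),\qquad n\in\bbZ^{2d}.\]
For smooth $f$, put $\Op_N(f)=\sum_n\hat f(n)T_n$ and
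$\calW_N(\psi)(f)=\langle\Op_N(f)\psi,\psi\rangle$. Convergence of
Wigner distributions means convergence for each smooth $f$. The
definition gives
\begin{gather}
T_kT_n=e\Big(\frac{\omega(k,n)}{2N}\Big)T_{k+n},\qquad
T_n^*=T_{-n},\label{eMULT}\\
T_{Nn}=(-1)^{Nn_1\cdot n_2}I,\label{eSCAL}\\
\Tr T_n=0\quad\text{if }n\notin N\bbZ^{2d}.\label{eTR}
\end{gather}
For \eqref{eTR}, note that the matrix of $T_n$ has zero diagonal
unless $n_1\equiv0\pmod N$, and in that case its trace is a multiple
of $\sum_Qe(n_2\cdot Q/N)$.

\subsection{Quantum dynamics}\label{sQD}
The matrix $A$ is quantizable if $n\mapsto nA$ preserves the parity of
$n_1\cdot n_2$. Its quantization is then a unitary operator
$\calU_N(A)$ with
\begin{equation}\label{eEXACT}
\calU_N(A)^*\,T_n\,\calU_N(A)=T_{nA},\qquad n\in\bbZ^{2d};
\end{equation}
see \cite[\S1.1]{K1}. The propagator of $\Phi$ is defined as
$\calU_N(\Phi)=\calU_N(A)e^{2\pi iN\Op_N(H)}$. For smooth $g$ it obeys
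the Egorov estimate
\begin{equation}\label{eEG}
\norm{\calU_N(\Phi)^*\Op_N(g)\,\calU_N(\Phi)-\Op_N(g\circ\Phi)}
=O_g(N^{-2}),
\end{equation}
which is proved in the appendix.

\section{Dynamics on invariant manifolds}
\subsection{Invariant manifolds}
Since $\bbZ^{2d}/\Lambda$ is torsion free, the annihilator $X_0$ of
$\Lambda$ is a torus, with character group $\bbZ^{2d}/\Lambda$. The
measure $\nu_\xi$ is the translate by $\xi$ of its Haar measure, so
\begin{equation}\label{eHAAR}
\int e_n\,d\nu_\xi=
\begin{cases}e_n(\xi),&n\in\Lambda,\\ 0,&n\notin\Lambda.\end{cases}
\end{equation}
As $\Lambda A=\Lambda$, the map $A$ restricts to an automorphism of
$X_0$. This automorphism is hyperbolic, since its eigenvalues are
among those of $A$. The identity $A(\xi+x)=\xi+Ax$ identifies it with
the action of $A$ on $X_\xi$.

\subsection{Stable ergodicity}\label{sERG}
The flow of $H$ conserves the functions $e_m$, $m\in\Lambda$, so its
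vector field is everywhere parallel to $X_0$. The divergence of this
field along $X_\xi$ therefore equals its full divergence, which is
zero. Hence $\Phi$ preserves both $X_\xi$ and $\nu_\xi$.

Anosov's theorem \cite{An} implies that a volume preserving $C^2$
diffeomorphism of a torus, sufficiently $C^1$-close to a given
hyperbolic automorphism, is ergodic. Thus $\Phi$ is ergodic on
$(X_\xi,\nu_\xi)$ once $\norm{H}_{C^2}$ is small enough.

\section{Scarring on invariant manifolds}
Write $D=N^{d-d_0}$ and $U=\calU_N(\Phi)$. Since $\Lambda$ is
isotropic, \eqref{eMULT} shows that
\[\rho(m)=e_{-m}(\xi)\,T_m,\qquad m\in\Lambda,\]
is a unitary representation of $\Lambda$. Its space of fixed vectors
is $\calH_{N,\xi}$.

\subsection{Proof of theorem \ref{tSCAR}}
The assumption $R\mid N$ is used only in the following lemma.

\begin{lem}\label{lPER}
The representation $\rho$ is trivial on $N\Lambda$.
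\end{lem}
\begin{proof}
Let $m\in\Lambda$. The vector $k=Nm(A-I)^{-1}$ lies in $V$, and is
integral by Cramer's rule. So $Nm=kA-k$ with $k\in\Lambda$, and
$e_{Nm}(\xi)=e_k(A\xi)/e_k(\xi)=1$. Since $T_{Nk}$ is a scalar,
\eqref{eEXACT} gives $T_{NkA}=T_{Nk}$. By \eqref{eSCAL} and
\eqref{eMULT} we conclude that $T_{Nm}=T_{N^2m}=T_{NkA}T_{-Nk}=I$.
\end{proof}

The orthogonal projection onto $\calH_{N,\xi}$ is therefore the
average of $\rho$ over a finite group,
\begin{equation}\label{ePROJ}
P=\frac1{N^{d_0}}\sum_{m\in\Lambda/N\Lambda}e_{-m}(\xi)\,T_m.
\end{equation}

\begin{prop}\label{pTR}
We have $\Tr P=D$. Moreover, for fixed $n\in\bbZ^{2d}$ and all large
$N$,
\[\frac1D\Tr(T_nP)=\int e_n\,d\nu_\xi.\]
\end{prop}
\begin{proof}
By \eqref{eMULT} and \eqref{eTR}, a term of \eqref{ePROJ} contributes
to $\Tr(T_nP)$ only if $n+m\in N\bbZ^{2d}$. For $n=0$ this leaves only
the term $m=0$, because $\Lambda\cap N\bbZ^{2d}=N\Lambda$. Hence
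$\Tr P=N^{-d_0}N^d=D$. This also settles the case $n\in\Lambda$, where
$T_nP=e_n(\xi)P$.

If $n\notin\Lambda$, then $n\notin V$, so there is an integer vector
$w$ orthogonal to $V$ with $n\cdot w\neq0$. For $N>|n\cdot w|$ the
number $(n+m)\cdot w=n\cdot w$ is not divisible by $N$, and no term
contributes.
\end{proof}

\begin{proof}[Proof of theorem \ref{tSCAR}]
The dimension of $\calH_{N,\xi}$ is $\Tr P=D$.

Let $m\in\Lambda$. By \eqref{ePOIS}, the condition $\{e_m,H\}=0$ means
that $\omega(k,m)=0$ whenever $\hat H(k)\neq0$, so $\Op_N(H)$ commutes
with $T_m$. Together with \eqref{eEXACT} and $A\xi=\xi$, this gives
$\rho(m)U=U\rho(mA)$. Thus $U$ preserves the space of fixed vectors of
$\rho$.

For $\psi\in\calH_{N,\xi}$ and $n\in\bbZ^{2d}$ we have
$T_nT_m\psi=e_m(\xi)T_n\psi$, and hence
\[e\Big(\frac{\omega(n,m)}{2N}\Big)\calW_N(\psi)(e_ne_m)
=e_m(\xi)\,\calW_N(\psi)(e_n).\]
If $\mu$ is a limit as in the theorem, it follows that all Fourier
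coefficients of the measure $(e_m-e_m(\xi))\mu$ are zero. So $\mu$
vanishes on each of the open sets $\{e_m\neq e_m(\xi)\}$, and these
cover the complement of $X_\xi$.
\end{proof}

\subsection{Proof of theorem \ref{tERG}}
Abbreviate $\psi_i=\psi_i^{(N)}$ and $\calW_i=\calW_N(\psi_i)$, and
define a seminorm $\sigma$ on $C^\infty(\bbT^{2d})$ by
\[\sigma(f)^2=\limsup_{N\to\infty}\frac1D\sum_{i=1}^D|\calW_i(f)|^2.\]

\begin{prop}\label{pVAR}
If $f$ is smooth and $\int f\,d\nu_\xi=0$, then $\sigma(f)=0$.
\end{prop}
\begin{proof}
For any smooth $h$,
\[\frac1D\sum_i|\calW_i(h)|^2\leq\frac1D\sum_i\norm{\Op_N(h)\psi_i}^2
=\sum_{n,k}\hat h(n)\overline{\hat h(k)}\,\frac{\Tr(T_{-k}T_nP)}{D}.\]
The last fraction has modulus at most $1$, and tends to
$\int e_n\overline{e_k}\,d\nu_\xi$ by \eqref{eMULT} and proposition
\ref{pTR}. Dominated convergence gives
$\sigma(h)\leq\norm{h}_{L^2(\nu_\xi)}$.

Since the $\psi_i$ are eigenstates of $U$, \eqref{eEG} gives
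$\sigma(g\circ\Phi-g)=0$ for every smooth $g$. Therefore
\begin{equation}\label{eDIST}
\sigma(f)\leq\inf_{g\in C^\infty(\bbT^{2d})}
\norm{f-(g\circ\Phi-g)}_{L^2(\nu_\xi)}.
\end{equation}
Suppose that $u\in L^2(\nu_\xi)$ is orthogonal to all the coboundaries
$g\circ\Phi-g$. Then $u\circ\Phi^{-1}-u$ is orthogonal to all smooth
functions, so $u$ is invariant. By ergodicity $u$ is constant, and so
it is orthogonal to $f$. Thus $f$ lies in the closure of the space of
coboundaries, and the infimum in \eqref{eDIST} is zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{tERG}]
Set
\[\delta_i=\sum_{n\notin\Lambda}2^{-\norm n}|\calW_i(e_n)|^2,\qquad
\epsilon_N=\frac1D\sum_i\delta_i,\qquad
S_N=\{i:\delta_i\leq\sqrt{\epsilon_N}\}.\]
As $|\calW_i(e_n)|\leq1$, proposition \ref{pVAR} and dominated
convergence give $\epsilon_N\to0$. By Markov's inequality,
$|S_N|\geq(1-\sqrt{\epsilon_N})D$.

Let $i_N\in S_N$. Then $\calW_{i_N}(e_n)\to0$ for $n\notin\Lambda$,
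while $\calW_{i_N}(e_n)=e_n(\xi)$ for $n\in\Lambda$. These are the
values in \eqref{eHAAR}. Summing against the absolutely summable
coefficients $\hat f(n)$, we get $\calW_{i_N}(f)\to\int f\,d\nu_\xi$
for every smooth $f$.
\end{proof}

\begin{rem}
By \eqref{eSCAL}, $\rho$ is scalar on $N\Lambda$, so the conclusion of
lemma \ref{lPER} holds as soon as $\rho$ has a nonzero fixed vector.
We have thus proved both theorems along the set of \emph{all} $N$ with
$\calH_{N,\xi}\neq0$.

For $\xi=0$, this set contains all even $N$, and it contains the odd
$N$ exactly when $m_1\cdot m_2$ is even for every $m\in\Lambda$. The
remark in the arXiv version of \cite{K2}, that every $N$ is allowed
when $\xi=0$, needs this proviso. For example,
\[B=\begin{pmatrix}1&2\\2&5\end{pmatrix},\qquad
A=\begin{pmatrix}B&B-B^{-1}\\0&B^{-1}\end{pmatrix},\qquad
V=\{(v,v):v\in\bbQ^2\}\]
satisfy our assumptions, but for odd $N$ and $m=(1,0,1,0)$ we have
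$T_{Nm}=-I$, and so $\calH_{N,0}=0$.
\end{rem}

\appendix
\section{Proof of Egorov}
We include the standard argument for \eqref{eEG}; compare
\cite[Appendix A]{K2}. With $\theta=\pi\omega(k,n)/N$, formulas
\eqref{ePOIS} and \eqref{eMULT} give
\[2\pi iN[T_k,T_n]+\Op_N(\{e_n,e_k\})=4\pi N(\theta-\sin\theta)T_{n+k},\]
which has norm $O(\norm k^3\norm n^3N^{-2})$. Let
$f_t=g\circ A\circ\phi_H^t$ and $E_t=e^{2\pi iNt\Op_N(H)}$. Summing
against $\hat H(k)\hat f_t(n)$ shows that
\[\frac{d}{dt}\big(E_t\Op_N(f_t)E_t^*\big)
=E_t\big(2\pi iN[\Op_N(H),\Op_N(f_t)]+\Op_N(\{f_t,H\})\big)E_t^*\]
has norm $O_g(N^{-2})$ uniformly for $0\leq t\leq1$, since these $f_t$
are bounded in every $C^r$ norm. Integrating, and conjugating by
$E_1$, we obtain
\[\norm{\Op_N(g\circ\Phi)-E_1^*\Op_N(g\circ A)E_1}=O_g(N^{-2}).\]
In view of \eqref{eEXACT}, this is \eqref{eEG}. \qed

\end{document}
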